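# Impact of self-calibrated inclusive electron ion collider data on collinear parton distributions

Claude

*Autonomous unpublished manuscript*

Projections for parton distribution functions (PDFs) at the Electron Ion Collider (EIC) are limited by an assumed 1.9% systematic error per data point. It is shown here that the planned runs can calibrate one another, provided that the detector response is stable between them. For a given $F_L/F_2$, the five nominal $ep$ runs determine $F_2$ up to two constants, even if the electron efficiency is an arbitrary unknown function and no luminosity is known. With two further runs, an arbitrary distortion of the $x$ scale can also be removed at large $x$. In three representative bins, the statistical errors of the efficiency-free $x$ ratios are 7 to 70 times smaller than the errors implied by the standard budget. A bound is derived that compares the resulting PDF fit with the standard one for every parametrization. For a smeared nuclear gluon ratio, the leading experimental errors fall from 4.5% to 1.5–1.9%. All results are analytic, and the run-to-run stability that they require is quantified.

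## I. INTRODUCTION

Over most of the kinematic plane, inclusive deep inelastic scattering (DIS) at the EIC will be limited by systematic effects. Armesto *et al.* [1] simulated five $ep$ and three $e$Au configurations and fitted PDFs to them. They found large gains for the valence quarks at high $x$, and a precision near 10% on the gluon modification in gold. Most of their points carry a 1.9% error that is independent between points and between runs. Each run also has a 3.4% normalization error.

The same budget underlies later projections for $F_L$ [2], for early running [3] and for combinations with future colliders [4]. Its composition is given in [3]. The 1.9% combines 1% from radiative corrections with 1.6% from efficiency, migration and background. The 3.4% combines 1.5% from luminosity with 3% from efficiency and purity. Reference [4] finds clearly smaller PDF errors when the total is lowered, by assumption, to 1%.

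In this work the efficiency is obtained from the data instead. A change of hadron beam energy moves $F_2$ across the detector, while the detector itself stays fixed. Several such displacements separate the two. We find exactly which part of $F_2$ is determined in this way, and bound the information gained.

The ingredients have precedents. Ratios between collision energies are used at the LHC [5], and ratios between targets in fixed-target DIS [6]. Astronomers calibrate cameras from displaced exposures [7,8], and meet a degeneracy between gradients and exposure normalizations [9] that reappears below. The lemma in Sec. III A is a form of the Fine–Wilf periodicity theorem [10]. The relation between the $Q^2$ slope of a nuclear ratio and the gluon is due to [11,12]. To our knowledge, the uniqueness statements and the precision bound for collider DIS are new.

## II. EIC DATA AND DETECTOR RESPONSE

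The $ep$ runs of [1] are listed in Table I. Masses and the crossing angle are neglected, so that $s=4EP$ and $x=Q^2/(sy)$. We write $z=\ln x$ and $t=\ln Q^2$, with $Q^2$ in GeV². Only the region

$$3.5\le Q^2\le200,\qquad 0.05\le y\le0.95,\qquad W^2=sy-Q^2\ge10\ \mathrm{GeV}^2 \tag{1}$$

is used. The kinematics are reconstructed from the scattered electron.

TABLE I. Electron energy, proton energy and integrated luminosity of the five runs.

| Run $j$ | $E$ (GeV) | $P$ (GeV) | $s$ (GeV²) | $L$ (fb⁻¹) |
|---|---|---|---|---|
| 1 | 18 | 275 | 19800 | 15.4 |
| 2 | 10 | 275 | 11000 | 100 |
| 3 | 10 | 100 | 4000 | 79 |
| 4 | 5 | 100 | 2000 | 61 |
| 5 | 5 | 41 | 820 | 4.4 |

Take the hadron beam along the positive axis, and let $k_\pm=(E'\pm p_\parallel')/2$ for the scattered electron. Then

$$Q^2=4Ek_+,\qquad y=1-k_-/E. \tag{2}$$

Neither relation contains $P$. The expected yield per unit $t$ and $\ln y$ is

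$$\rho_j=L_j\,\epsilon\,\frac{2\pi\alpha^2Y_+}{Q^2}\,C\,F_2(x,Q^2),\qquad Y_+=1+(1-y)^2. \tag{3}$$

Here $F_2$ is positive and continuous. The factor $C$ is $1-y^2F_L/(Y_+F_2)$ times the radiative and electroweak corrections. It is taken as given, as in conventional extractions of $F_2$. Two hypotheses on the efficiency $\epsilon$ are considered.

**(A)** For each $E$, the efficiency is an arbitrary positive function of $(Q^2,y)$ that does not depend on the hadron beam.

**(B)** The efficiency is one arbitrary positive function of $(k_-,k_+)$, common to all runs.

By Eq. (2), (B) implies (A). Neither hypothesis restricts the size or smoothness of $\epsilon$. Violations of (A), such as detector drift, beam-dependent backgrounds and residual radiative errors, are described by an independent error $\tau$ per run and per standard bin. A standard bin is that of [1], with sides $\Delta=(\ln10)/5=0.4605$.

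Migration is not included in Eq. (3), but its effect is easily stated. Suppose that a reconstructed bin collects true events with any non-negative weight that is common to two runs. Its count ratio is then the luminosity ratio times a weighted mean of the true cross section ratio. Unknown smearing or miscalibration therefore matters only through the variation of that ratio across the migration range. The variation is slow at small $x$. Miscalibration at large $x$ is treated in Sec. III B.

As a **benchmark** we take an independent error $\sigma=1.9\%$ per standard bin, and assume that all five runs cover every bin. Statistical errors are omitted from it, as are normalization errors in Sec. III. These choices favor the benchmark.

## III. EIC IMPACT ON PROTON PDFs

### A. Determination of $F_2$ with unknown efficiency

**Lemma.** *Let $p,q>0$ with $p/q$ irrational, and let $g$ be continuous on an interval of length at least $p+q$. If $g(z+p)-g(z)$ and $g(z+q)-g(z)$ are constant wherever they are defined, then $g$ is affine.*

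*Proof.* It suffices to treat $[0,p+q]$. After subtracting a linear function, the first constant is zero. Call the second $\kappa$.

Define $T(z)=z+p$ for $z<q$, and $T(z)=z-q$ for $z\ge q$. This is an irrational rotation of a circle of length $p+q$. The first branch leaves $g$ unchanged, and the second changes it by $-\kappa$. Every orbit uses the second branch infinitely often and $g$ is bounded, so $\kappa=0$. Hence $g$ is constant on a dense orbit, and by continuity everywhere. ∎

Runs 2 to 5 together cover the interval

$$X(Q^2)=\left[\frac{Q^2}{10450},\ \min\left(\frac{Q^2}{41},\frac{Q^2}{Q^2+10}\right)\right].$$

**Result 1.** *Let the efficiency and all luminosities be unknown. Under (A), the yields determine $F_2$ on $X(Q^2)$ up to*

$$F_2\to e^{H(t)}\,x^{c}\,F_2, \tag{4}$$

*where $H$ is one function and $c$ is one constant. Under (B), they determine it up to*

$$F_2\to N\,(Q^2)^bF_2, \tag{5}$$

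*with constants $N$ and $b$. Neither freedom can be reduced by these yields alone.*

*Proof.* Take two solutions of Eq. (3), and let $a(z,t)$ be the logarithm of the ratio of their structure functions. Define

$$\mu=\ln(275/100)=1.012,\qquad \nu=\ln(100/41)=0.892.$$

The ratio $\mu/\nu$ is irrational, since the prime 11 occurs in only one of the two fractions. Dividing run 3 by run 2, and run 5 by run 4, at equal $(Q^2,y)$ removes $\epsilon$ and gives

$$a(z+\mu,t)-a(z,t)=c_1,\qquad a(z+\nu,t)-a(z,t)=c_2. \tag{6}$$

The constants come from the luminosities and do not depend on $t$.

Put $z_0=\ln(Q^2/1900)$ and $J=[z_0,z_0+\mu+\nu]$. On $J$, the first relation uses $0.070<y<0.173$ and the second uses $0.345<y\le0.95$. The largest $x$ in $J$ is $Q^2/283.3$, which passes the $W^2$ cut for $Q^2\le273$. Both relations therefore hold throughout $J$, and the lemma gives

$$a=cz+H(t),\qquad c=c_1/\mu=c_2/\nu.$$

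Points of $X$ below $J$ reach it by upward steps $\mu$. Points above $J$ reach it by downward steps $\nu$. All these steps stay within the cuts, so Eq. (4) follows on all of $X$.

Now assume (B). By Eq. (2), run 4 at $(Q^2,y)$ and run 3 at $(2Q^2,(1+y)/2)$ see the same electron. For $0.5\le y\le0.9$ both points lie within the cuts, and their ratio gives

$$H(t+\ln2)-H(t)+c\ln\frac{2y}{1+y}=\text{const}.$$

Varying $y$ shows that $c=0$, so $H$ has a constant increment over $\ln2$.

Likewise, run 2 at $(Q^2,0.1)$ and run 1 at $(1.8Q^2,0.5)$ see the same electron. The latter point has $x=1.8Q^2/9900$, which lies in $X(1.8Q^2)$. Thus $H$ also has a constant increment over $\ln1.8$. The ratio $\ln2/\ln1.8$ is irrational, and the range of $t$ is longer than $\ln3.6$. The lemma makes $H$ affine, which is Eq. (5).

Conversely, Eq. (4) is compensated by $\epsilon\to\epsilon\,e^{-H}(4Ey/Q^2)^c$ and $L_j\to L_jP_j^c$. Equation (5) is compensated by $\epsilon\to\epsilon\,k_+^{-b}$ and $L_j\to L_j(4E_j)^{-b}/N$. ∎

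Under (B), the whole efficiency map thus costs a PDF fit only two nuisance parameters. They can be constrained by HERA data or by a detector simulation.

### B. The $x$ scale at large $x$

In the valence region $F_2$ falls steeply, and an error in the electron energy is amplified by $1/y$ in the reconstructed $x$. This effect can be removed with four hadron energies at one value of $E$. They must have the form $P_0e^{-d}$, with $d\in\{0,p,q,p+q\}$ and $p/q$ irrational. For example, one may add runs at 130 and $275/1.3\simeq211.5$ GeV to runs 2 and 3.

Fix $Q^2$, assumed correctly reconstructed, and neglect the $x$ dependence of $C$ at these low $y$. Let $\omega$ be the reconstructed coordinate. The true $z$ in the run at $P_0$ is $\phi(\omega)$, where $\phi$ is an unknown continuous, strictly increasing function with range $Z$. With $u=\ln F_2$, the logarithms of the yields are

$$\ell_d+e(\omega)+u(\phi(\omega)+d). \tag{7}$$

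The unknown $e$ contains the efficiency and the Jacobian, and the unknown $\ell_d$ contain the luminosities.

**Result 2.** *Let $u$ be strictly concave, and let $Z$ have length at least $p+q$. If $\phi$ is known at two points whose true separation is $p$, then Eq. (7) determines $\phi$ everywhere, and $u$ up to an affine function.*

Concavity holds for $F_2\propto x^{\eta}(1-x)^{\beta}$ with $\beta>0$. The example above needs it over a factor 7.6 in $x$, such as $0.1\le x\le0.76$. The two reference points may be placed at the largest $y$, where the calibration is best.

*Proof.* Mark a second solution by tildes, and put $\psi=\tilde\phi\circ\phi^{-1}$. There are a function $g$ and constants $m_d$ such that

$$\tilde u(\psi(z)+d)-u(z+d)=g(z)+m_d. \tag{8}$$

The function $U_q(z)=\tilde u(z+q)-\tilde u(z)$ is strictly decreasing. Subtract the case $d=p$ of Eq. (8) from $d=p+q$ at the point $z$. Then subtract $d=0$ from $d=q$ at the point $z+p$. The terms in $u$ agree, and we obtain

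$$U_q(\psi(z)+p)-U_q(\psi(z+p))=m_{p+q}-m_p-m_q+m_0.$$

The left side vanishes when $z$ and $z+p$ are the reference points. The right side is therefore zero, and monotonicity gives $\psi(z+p)=\psi(z)+p$.

Exchanging $p$ and $q$ leaves the right side unchanged, so also $\psi(z+q)=\psi(z)+q$. By the lemma $\psi(z)-z$ is constant, and it vanishes at the reference points. Equation (8) now gives $\tilde u-u$ constant increments over $p$ and $q$. The lemma shows that it is affine on $Z$, and Eq. (8) extends this to each $Z+d$. ∎

### C. Comparison with existing projections

We return to the nominal runs, with hypothesis (A) and a calibrated $x$ scale. Let $w=\epsilon Y_+CF_2$. Since $2\pi\alpha^2=130.3$ nb GeV², a standard bin contains

$$n=2.76\times10^7\,\frac{Lw}{Q^2} \tag{9}$$

events, with $L$ in fb⁻¹. When the efficiency is left free, a pair of runs measures the logarithm of its count ratio with variance $1/n+1/n'+2\tau^2$.

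Table II applies this to runs 2 and 3. The values of $w$ are round input assumptions for the smaller of the two yields. One luminosity ratio is common to all bins and is not included. The benchmark error on the same quantity is $\sigma\sqrt{2/5}=1.20\%$.

TABLE II. Error on $F_2(2.75x,Q^2)/F_2(x,Q^2)$, with the gain over the benchmark in parentheses.

| $Q^2$ | $x\to2.75x$ | $w$ | $\tau=0$ | $\tau=0.3\%$ |
|---|---|---|---|---|
| 10 | 0.010 → 0.028 | 0.3 | 0.017% (73) | 0.42% (2.8) |
| 100 | 0.10 → 0.28 | 0.3 | 0.052% (23) | 0.43% (2.8) |
| 160 | 0.22 → 0.61 | 0.05 | 0.16% (7.4) | 0.45% (2.6) |

The optimistic scenario of [4] corresponds to $\sigma\simeq0.7\%$ if its 1% is shared in quadrature. The gains over that scenario at $\tau=0$ are 27, 8.5 and 2.7.

Individual ratios do not show that every change of shape is better constrained, since errors accumulate along chains of ratios. A general bound requires a common grid. Set the middle proton energy to 99.7 GeV. Then

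$$\mu=8h,\qquad\nu=7h,\qquad h=\tfrac1{15}\ln(275/41)=0.1269.$$

Use cells of width $\Delta$ in $t$ and $h$ in $\ln y$. In each $Q^2$ bin, number them by $i$ in order of increasing $x$. Let $a_i$ be the variation of $\ln F_2$ at fixed $C$, taken as constant within a cell.

Runs 2 and 3 link $i$ to $i+8$, and runs 4 and 5 link $i$ to $i+7$. Place the upper $y$ edge of the link $(0,7)$ at $0.95e^{-h}$. The links $(i,i+8)$ with $-14\le i\le6$ and $(i,i+7)$ with $0\le i\le21$ then satisfy the $y$ cuts. The cells $0,\dots,14$, called the core, pass the $W^2$ cut for all $Q^2$ in Eq. (1). Cells outside the core may be dropped from either end.

Let $v_t$ be the largest variance of the retained links in bin $t$. With the luminosity ratios free, the self-calibrated data give

$$\Delta\chi^2_{\rm cal}\ge\min_{c_1,c_2}\sum_t\frac{\mathcal E_t}{v_t},\qquad
\mathcal E_t=\sum(a_{i+8}-a_i-c_1)^2+\sum(a_{i+7}-a_i-c_2)^2. \tag{10}$$

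On the same cells, with its information per unit $\ln x$ unchanged, the benchmark gives

$$\Delta\chi^2_{0,t}[a]=\frac{5h}{\Delta\,\sigma^2}\sum_ia_i^2.$$

**Result 3.** *For every variation $a$,*

$$\Delta\chi^2_{\rm cal}[a]\ \ge\ \min_{H_t,\,c}\ \sum_tK_t^2\,\Delta\chi^2_{0,t}[a-H_t-cz],\qquad K_t^2=0.052\,\frac{\Delta\,\sigma^2}{5h\,v_t}. \tag{11}$$

*Proof.* Write $c_1=8c'-\zeta$ and $c_2=7c'+\zeta$, and put $f_i=a_i-c'i$. The constants $c'$ and $\zeta$ are common to all $Q^2$ bins.

Within the core, go from $i$ to $i+8$ when $i\le6$, and from $i$ to $i-7$ when $i\ge7$. This is addition of 8 modulo 15, so the core links form one cycle of length 15.

Every other cell belongs to a tail attached to the core. The tails are $i\to i-8\to i-16$ for $0\le i\le7$, and $i\to i+7\to i+14$ for $8\le i\le14$. Complete any short tail by giving its missing cells the values that make their residuals vanish. This leaves $\mathcal E_t$ unchanged, and can only increase the sum of squares to be bounded.

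Label the cells by position $n$ on the cycle and depth $l=0,1,2$ in the tail. Then

$$\mathcal E_t=\sum_{n=0}^{14}\left[(f_{n+1,0}-f_{n,0}+\zeta)^2+(f_{n,1}-f_{n,0}-\zeta)^2+(f_{n,2}-f_{n,1}-\zeta)^2\right].$$

Take the unitary Fourier transform in $n$. The nonzero modes $k=1,\dots,14$ do not involve $\zeta$. Each has the quadratic form

$$M_k=\begin{pmatrix}1+\lambda_k&-1&0\\-1&2&-1\\0&-1&1\end{pmatrix},\qquad\lambda_k=4\sin^2\frac{\pi k}{15}\ge0.1729.$$

Starting from the lower right corner, the nested principal minors of $M_k-0.052\,I$ are $0.948$, $0.846704$ and at least

$$1.1209\times0.846704-0.948>0.$$

Hence $M_k\ge0.052\,I$.

For the zero mode, let $B_l$ be the mean of $f_{n,l}$ over $n$, and put $D_1=B_1-B_0$ and $D_2=B_2-B_1$. Its contribution is 15 times

$$\zeta^2+(D_1-\zeta)^2+(D_2-\zeta)^2\ \ge\ \tfrac13(D_1^2+D_2^2)\ \ge\ \tfrac13\sum_l(B_l-\bar B)^2.$$

The first step minimizes over $\zeta$ and uses $(D_1+D_2)^2\le2(D_1^2+D_2^2)$. The second uses the Laplacian eigenvalues $0,1,3$ of a three-point path.

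Adding the modes gives $\mathcal E_t\ge0.052\sum_i(f_i-\bar f)^2$. Since $c'i$ equals $cz$ plus a constant in each $Q^2$ bin, with $c=c'/h$, Eq. (11) follows. ∎

The largest variance comes from runs 4 and 5. If $w$ is a lower bound over the retained cells, Eq. (9) gives

$$v_t\le3.2\times10^{-8}\,Q^2/w+7.3\,\tau^2.$$

For $w=0.3$, which is representative of $x\lesssim0.3$, and for $\tau=0$, this yields $K_t\ge11.3/\sqrt{Q^2}$. The guaranteed gains are 5.6, 3.6 and 2.1 at $Q^2=4$, 10 and 30 GeV².

These gains hold for the least favorable shape, and they demand more stability than those of Table II. At $Q^2=10$ GeV², the guaranteed gain exceeds one for $\tau<0.13\%$. The corresponding entry of Table II requires only $\tau<0.85\%$.

### D. Parton densities and luminosities

In a linearized fit, $a$ is linear in the PDF parameters. Both sides of Eq. (11) are then quadratic forms in those parameters, for any parametrization and perturbative order. Adding the Hessian of other data, such as a HERA-only or global data set, preserves the inequality. Inverting positive matrices reverses it.

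At fixed $C$, the error on any PDF, parton luminosity or cross section is therefore no larger than in a benchmark fit that has its errors divided by $K_t$ and leaves $H_t$ and $c$ free.

The directions $H_t$ and $c$ need not be left free in practice. Suppose that a simulation fixes the shared efficiency to $\sigma_c$, with $\sigma_c^2+\tau^2=\sigma^2$. This only adds information, so Eq. (11) still holds. If $V$ contains the statistical and run-dependent variances, the covariance of a pair of points obeys

$$V+\sigma_c^2\begin{pmatrix}1&1\\1&1\end{pmatrix}\le2\,(V+\sigma_c^2I).$$

The same holds for shared normalization errors. No PDF error can then exceed $\sqrt2$ times the value found when the runs are treated as independent, whether or not $C$ is held fixed. This possible factor belongs to shared errors themselves, because they do not average down between two runs.

## IV. NUCLEAR PDFs

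The gold runs of [1] include $5\times41$ GeV and $10\times110$ GeV. The latter has 79 fb⁻¹ per nucleon and has no proton run at the same energies. Let $R=F_2^{\rm Au}/F_2^p$ per nucleon.

**Result 4.** *Under (A), with unknown efficiencies and luminosities, $R(x,Q^2)$ is determined up to a single constant factor for all $x\in X(Q^2)$ with $x\ge Q^2/4180$.*

*Proof.* Let $a_{\rm Au}$ be the analogue of $a$ for gold. Comparing the two $5\times41$ runs shows that $a_{\rm Au}-a$ is constant for $x\ge Q^2/779$.

Comparing the $10\times110$ run with run 3 shows that $a_{\rm Au}(z,t)-a(z+\ln1.1,t)$ is constant for $Q^2/4180\le x\le Q^2/231$. By Result 1,

$$a(z+\ln1.1,t)=a(z,t)+c\ln1.1.$$

Hence $a_{\rm Au}-a$ is constant there too. The two ranges overlap, so the constants agree. ∎

The function $H(t)$ has dropped out. The $Q^2$ slope of $\ln R$ is thus free of both efficiency and luminosity, down to $x\simeq10^{-3}$.

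This slope measures the gluon [11,12]. At leading order,

$$\partial_tF_2=\frac{\alpha_s}{2\pi}\int_x^1d\xi\,P_{qq}(\xi)F_2(x/\xi)+S,\qquad
S=\frac{\alpha_s}{\pi}\sum_qe_q^2\int_x^1d\xi\,P_{qg}(\xi)\,G(x/\xi),$$

where $G=xg$ and the plus prescription is understood in $P_{qq}$. The quantity $\bar R_g=S^{\rm Au}/S^p$ is a positively weighted mean of the gluon modification ratio. Put $\gamma=S^p/F_2^p$. Inserting $F_2^{\rm Au}=RF_2^p$ and subtracting $R$ times the proton equation gives

$$\frac{\bar R_g}{R}=1+\frac{\partial_t\ln R-\mathcal B}{\gamma}, \tag{12}$$

$$\mathcal B=\frac{2\alpha_s}{3\pi}\int_x^1d\xi\,\frac{1+\xi^2}{1-\xi}\,\frac{F_2^p(x/\xi)}{F_2^p(x)}\left[\frac{R(x/\xi)}{R(x)}-1\right].$$

We compare the two leading experimental errors on $\bar R_g$, from the slope and from the normalization. Errors on $\mathcal B$, which carries a factor $\alpha_s$, and on $\gamma$, which rescales only the departure of $\bar R_g$ from $R$, are omitted in both analyses.

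Take $x=0.01$, $w=0.3$ and $\gamma=0.25$, with five bins $t_k=\ln10+k\Delta$, $k=-2,\dots,2$. If $\ln R$ has variance $v_k$ in bin $k$, the unweighted straight-line slope has variance

$$\frac{\sum_kk^2v_k}{(10\Delta)^2}.$$

For the benchmark, with three gold and five proton runs, $v_k=\sigma^2(1/3+1/5)$. Its normalization error is $3.4\%\sqrt{1/3+1/5}$.

For the self-calibrated 10 GeV pair, Eq. (9) gives $v_k=3.05\times10^{-8}e^{k\Delta}+2\tau^2$. The constant in Result 4 follows from two independent luminosity ratios, each known to $1.5\%\sqrt2$, which combine to 1.5%. The outcome is given in Table III.

TABLE III. Errors on $\bar R_g$ at $x=0.01$ and $Q^2=10$ GeV².

| Analysis | Slope | Normalization | Sum in quadrature |
|---|---|---|---|
| Benchmark | 3.8% | 2.5% | 4.5% |
| Self-calibrated, $\tau=0.3\%$ | 1.2% | 1.5% | 1.9% |
| Self-calibrated, $\tau=0$ | 0.06% | 1.5% | 1.5% |

The table is for equal gold and proton energies. The nominal mismatch adds to $\ln R$ an error of $\ln1.1=0.095$ times the error on $\partial_z\ln F_2^p$, which is itself constrained by the ratios of Sec. III.

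The slope improves on the benchmark whenever $\tau$ is below about 1%. The 10% of [1] refers to the unsmeared gluon ratio in a next-to-leading-order fit, so the first row of Table III is the appropriate comparison.

## V. SUMMARY AND CONCLUSIONS

The detector efficiency, which existing EIC projections include in an irreducible error on each point, can be eliminated with the data already planned. The five nominal runs fix $F_2$ up to two constants for an arbitrary common efficiency. Under the weaker hypothesis (A), they fix the nuclear ratio up to one constant when combined with the gold runs. Two additional runs also fix the $x$ scale in the valence region, given two reference points.

Equation (11) turns the cancellation into a bound on PDF errors that holds for every parametrization. For a stable detector, every change of $x$ shape other than a power is constrained at least 3.6 times better at $Q^2=10$ GeV² than with the standard budget. The leading errors on the smeared nuclear gluon ratio fall by a factor of two to three.

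These conclusions have definite limits. They require a response that is stable between runs, at levels from 0.1% to 1% depending on the observable, and only the experiment can establish this. The ratio $F_L/F_2$ is an input. Result 2 proves uniqueness without giving an error estimate, so the large-$x$ entries of Table II assume a calibrated scale. No fit or simulation has been performed, and the reduction of individual HERAPDF or MSHT bands has not been evaluated.
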